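\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\To}{\longrightarrow}

\title{Extension of twisted pluricanonical sections without a tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Throughout this note, $\pi:\XX\to\Delta$ is a smooth projective family over a disc centred at $0$, with central fiber $\XX_0$. We are given a line bundle $L$ on $\XX$ and a possibly singular hermitian metric $h$ on $L$. Writing $e^{-\varphi}$ for the squared norm of a local frame, we assume that:
\begin{description}
\item[(i)] the weights $\varphi$ are plurisubharmonic (psh), that is, $\Theta_h(L)\geq 0$;
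\item[(ii)] they restrict to locally integrable functions on $\XX_0$;
\item[(iii)] $e^{-\varphi}$ is locally integrable on $\XX_0$, that is, $\mathcal I(h_{|\XX_0})=\mathcal O_{\XX_0}$.
\end{description}
We give a short proof of the following theorem of B.~Claudon \cite[th.~0.1]{C07}.

\begin{thm}[Claudon]\label{main}
Under assumptions $(i)$, $(ii)$ and $(iii)$, the restriction map
$$H^0(\XX,m(K_\XX+L))\To H^0(\XX_0,m(K_{\XX_0}+L))$$
is onto for every integer $m\geq 1$.
\end{thm}

\noindent For trivial $L$, this is Siu's invariance of plurigenera \cite{S98,S02}.

\medskip

Put $F=K_\XX+L$ and let $s$ be the section to be extended. Following Siu, one looks for a semipositively curved metric on $F$, over $\XX$, for which $s$ is bounded. The Ohsawa--Takegoshi theorem then extends $s$. The metric is usually extracted from a \emph{tower}: an infinite sequence of families of sections of $qF+A$, with $A$ ample, in which each family is extended by means of the previous one. Siu used two towers, and M.~P\u aun \cite{P07} showed that one is enough. P\u aun's induction underlies \cite{C07} and the later treatments \cite{V08,B10,BP12,D12}, and it is the simplest earlier method known to us.

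The proof below has no tower and no induction. We consider the real numbers $\eps\geq 0$ for which $F+\eps A$ has a semipositive metric that bounds $s$ and satisfies one integral normalization. By compactness, there is a smallest such $\eps$. If it were positive, we could find integers $k,j\geq1$ with
$$km\,\eps\leq j<(km+1)\,\eps .$$
The left inequality is the curvature condition needed to extend sections of $(km+1)F+jA$. The right one says that the extensions define a metric with a smaller $\eps$. Hence $\eps=0$.

Several ingredients are borrowed. Multiplying $s^k$ by auxiliary sections, extending, and taking a root is the idea of Siu and P\u aun. Following the extension theorem by H\"older's inequality is the device behind the $L^{2/m}$ estimates of Berndtsson and P\u aun \cite{BP12}, and Demailly, Hacon and P\u aun \cite{DHP13} apply it to a minimizer. There it improves the norm of an extension that is already known to exist. Thresholds and rational approximation are also familiar from the non-vanishing theorem, see \cite{P12}. What appears to be new is that minimizing $\eps$ replaces the whole inductive construction.

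\section{Preliminaries}

We rely on two standard analytic results. The first is the extension theorem of Ohsawa and Takegoshi \cite{OT87}, in the form given in \cite[th.~3.1]{S02}. We identify $K_{\XX_0}$ with $K_{\XX|\XX_0}$ by means of $d\pi$. If $(E,g)$ is a hermitian line bundle and $\sigma$ is an $E$-valued canonical form, $\|\sigma\|_g^2$ denotes the associated measure.

\begin{thm}[Ohsawa--Takegoshi, Siu]\label{OT}
There is a constant $C_0$ with the following property. Let $E$ be any line bundle on $\XX$, and $g$ any singular metric on $E$ satisfying $(i)$ and $(ii)$. Then every $\sigma\in H^0(\XX_0,K_{\XX_0}+E)$ with $\int_{\XX_0}\|\sigma\|_g^2<\infty$ has an extension $\tilde\sigma\in H^0(\XX,K_\XX+E)$ such that
$$\int_\XX\|\tilde\sigma\|_g^2\leq C_0\int_{\XX_0}\|\sigma\|_g^2 .$$
\end{thm}

Let $\gamma$ be a smooth closed real $(1,1)$-form on a connected manifold. A function $u\not\equiv-\infty$ is called $\gamma$-psh if $u+\rho$ is psh whenever $\rho$ is a local potential of $\gamma$, that is, $\ddb\rho=\gamma$. The second result is the usual compactness theorem \cite[th.~4.1.9]{H90}, read in coordinate charts.

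\begin{thm}\label{compact}
Let $(u_\ell)$ be a sequence of $\gamma$-psh functions which is locally uniformly bounded above, and bounded below at some point. After passing to a subsequence, $(u_\ell)$ converges in $L^1_{loc}$ and almost everywhere to a $\gamma$-psh function $u$, and $\limsup u_\ell\leq u$ at \emph{every} point.
\end{thm}

In proving theorem \ref{main}, we may assume that $\XX$, and hence $\XX_0$, is connected. We may also shrink the disc. Indeed, $\pi_*\mathcal O(mF)$ is coherent by Grauert's theorem, so it is globally generated by Cartan's theorem A. An extension of $s$ over a smaller disc is therefore, near $\XX_0$, a finite sum $\sum (g_r\circ\pi)S_r$ with $g_r$ holomorphic and $S_r\in H^0(\XX,mF)$. Then $\sum g_r(0)S_r$ extends $s$ to all of $\XX$.

\medskip

For a finite family $f=(f_r)$ of sections of a line bundle with a smooth metric, we put $|f|^2=\sum|f_r|^2$. If $f\neq0$ and the curvature form is $\gamma$, then $\log|f|^2$ is $\gamma$-psh. The product $ff'$ of two families is the family $(f_r\otimes f'_{r'})$ indexed by all pairs $(r,r')$, so that $|ff'|=|f|\,|f'|$.

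Since $\pi$ is projective, after shrinking the disc there is a line bundle $A$ such that $A$ and $F+A$ are generated by finite families of sections, $a$ and $b$ respectively. We give these two bundles the smooth metrics for which
$$|a|=|b|=1 .$$
This determines a smooth metric on $F$. The curvature forms $\omega$ of $A$ and $\theta$ of $F$ satisfy
$$\omega\geq0,\qquad\theta+\omega\geq0 .$$
In these metrics, theorem \ref{OT} takes the following form.

\begin{lem}\label{ext}
There is a smooth positive volume form $dV$ on $\XX$, of total mass at most $1$, with the following property. Let $n,j\geq0$ be integers, $v$ an $(n\theta+j\omega)$-psh function on $\XX$, and $f\neq0$ a finite family of sections of $(n+1)F+jA$ over $\XX_0$ with $|f|^2\leq e^v$. Then $f$ extends to a family $\tilde f$ on $\XX$ such that
$$\int_\XX|\tilde f|^2e^{-v}\,dV\leq1 .$$
\end{lem}

\begin{proof}
Let $\chi$ be the local weight of the smooth metric of $F$. Since $F-L=K_\XX$, the local densities $e^{\chi-\varphi}$ define a measure $\mu$ on $\XX$ and a measure $\nu$ on $\XX_0$. By $(iii)$, $\nu$ has finite mass. As $\varphi$ is locally bounded above, a partition of unity gives a smooth positive $dV$ of mass at most $1$ with $C_0\,\nu(\XX_0)\,dV\leq\mu$.

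On $E=(nF+jA)+L$, let $g$ be the product of the smooth metric of $nF+jA$ with $e^{-v}h$. It satisfies $(i)$, and it satisfies $(ii)$ because $e^v\geq|f|^2\not\equiv0$ on $\XX_0$. The measure $\|\sigma\|^2_g$ is $|\sigma|^2e^{-v}\mu$ on $\XX$ and $|\sigma|^2e^{-v}\nu$ on $\XX_0$. Applying theorem \ref{OT} to each member of $f$ and summing, we get
$$\int_\XX|\tilde f|^2e^{-v}\,d\mu\leq C_0\int_{\XX_0}|f|^2e^{-v}\,d\nu\leq C_0\,\nu(\XX_0).$$
The choice of $dV$ gives the result.
\end{proof}

\section{Proof of the theorem}

Fix a nonzero section $s\in H^0(\XX_0,mF)$, scaled so that $|s|\leq1$.

\begin{prop}\label{metric}
There is a $\theta$-psh function $u$ on $\XX$ such that $|s|^2\leq e^{mu}$ on $\XX_0$.
\end{prop}

\begin{proof}[Proof of proposition \ref{metric}]
Call a pair $(\eps,u)$, with $0\leq\eps\leq1$, \emph{admissible} if
\begin{equation}\label{adm}
u\text{ is }(\theta+\eps\omega)\text{-psh on }\XX,\qquad
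|s|^2\leq e^{mu}\text{ on }\XX_0,\qquad
\int_\XX e^u\,dV\leq1 .
\end{equation}
The pair $(1,0)$ is admissible. From now on, $\eps$ denotes the infimum of the first entries of admissible pairs.

\medskip
\noindent\textbf{The infimum is attained.}
Take admissible pairs $(\eps_\ell,u_\ell)$ with $\eps_\ell\to\eps$. All the $u_\ell$ are $(\theta+\omega)$-psh. If $\rho$ is a local potential of $\theta+\omega$, the functions $e^{u_\ell+\rho}$ are psh and bounded in $L^1_{loc}$. By the mean value inequality, the $u_\ell$ are thus locally uniformly bounded above. They are bounded below at any point of $\XX_0$ where $s\neq0$. Let $u$ be the limit given by theorem \ref{compact}. The three conditions (\ref{adm}) pass to $(\eps,u)$: the first by convergence of currents, the second because $\limsup u_\ell\leq u$ everywhere, and the third by Fatou's lemma.

\medskip
\noindent\textbf{The infimum is zero.}
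Suppose that $\eps>0$. There are integers $k,j\geq1$ such that, with $n=km$,
\begin{equation}\label{dioph}
0\leq j-n\eps<\eps .
\end{equation}
Indeed, if $\eps$ is rational we can arrange $j=n\eps$, and otherwise the positive multiples of $m\eps$ are dense modulo $1$.

The function $nu$ is $(n\theta+j\omega)$-psh, because $j\geq n\eps$. The family
$$f=s^k\,b\,a^{j-1}$$
consists of sections of $(n+1)F+jA$ over $\XX_0$, and $|f|^2=|s|^{2k}\leq e^{nu}$. Lemma \ref{ext} therefore gives an extension $\tilde f$ with $\int_\XX|\tilde f|^2e^{-nu}\,dV\leq1$. Put
$$\eps'=\frac{j}{n+1},\qquad u'=\frac1{n+1}\log|\tilde f|^2 .$$
Then $u'$ is $(\theta+\eps'\omega)$-psh. On $\XX_0$ we have $e^{mu'}=|s|^{2n/(n+1)}\geq|s|^2$, since $|s|\leq1$. Finally, by H\"older's inequality,
$$\int_\XX e^{u'}dV\leq\Big(\int_\XX|\tilde f|^2e^{-nu}\,dV\Big)^{\frac1{n+1}}\Big(\int_\XX e^u\,dV\Big)^{\frac n{n+1}}\leq1 .$$
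By (\ref{dioph}) we have $\eps'<\eps$. So $(\eps',u')$ is an admissible pair which contradicts the definition of $\eps$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $u$ be given by proposition \ref{metric}. On $\XX_0$,
$$|s|^2\leq|s|^{2(m-1)/m}\leq e^{(m-1)u}.$$
Lemma \ref{ext}, with $n=m-1$, $j=0$ and $v=(m-1)u$ (so $v=0$ if $m=1$), extends $s$ to $\XX$.
\end{proof}

\section{Further extension results}

The same argument proves the mixed statement due to J.-P.~Demailly (\cite[th.~3.3]{C07}, \cite{D12}). When $L_1,\dots,L_{m-1}$ are trivial, this is the main theorem of \cite{P07}.

\begin{thm}[Demailly]\label{mixed}
Let $(L_p,h_p)$, $0\leq p\leq m-1$, be hermitian line bundles on $\XX$ satisfying $(i)$ and $(ii)$, and assume $(iii)$ for $p\geq1$. Then every section $s$ of $(mK_{\XX_0}+\sum_pL_p)\otimes\mathcal I(h_{0|\XX_0})$ is the restriction of a section of $mK_\XX+\sum_pL_p$.
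\end{thm}

\begin{proof}
Put $F_p=K_\XX+L_p$ and $G=\sum_pF_p$. As before, we may assume that $\XX$ is connected and $s\neq0$, and we may shrink the disc. Choose $A$ such that $A$, $F_p+A$ (for $p\geq1$) and $F_0+A-G$ are generated by finite families $a$, $b_p$ and $c$. Then $b_0=s\,c$ is a family of sections of $F_0+A$ over $\XX_0$.

Give $A$ the metric with $|a|=1$, of curvature $\omega\geq0$. Give each $F_p$ any smooth metric, with weights $\chi_p$ and curvature $\theta_p$, and put $\theta=\frac1m\sum_p\theta_p$. After multiplying $c$ by a constant, we have $\prod_p|b_p|\geq|s|$ on $\XX_0$.

Let $\varphi_p$ be the weights of $h_p$. The densities $e^{\chi_p-\varphi_p}$ define measures $\mu_p$ on $\XX$ and $\nu_p$ on $\XX_0$. By assumption, all the integrals $I_p=\int_{\XX_0}|b_p|^2d\nu_p$ are finite. Choose a smooth positive $dV$ with $C_0I_p\,dV\leq\mu_p$ for every $p$, and define admissible pairs by (\ref{adm}).

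Let $(\eps,u)$ be admissible, and let $k\geq0$ and $j\geq1$ satisfy $n\eps\leq j\leq n+1$, where $n=km$. The family $f_p=s^k\,b_p\,a^{j-1}$ satisfies $|f_p|^2\leq e^{nu}|b_p|^2$. Apply theorem \ref{OT} to $(kG+jA)+L_p$, with the smooth metric of $kG+jA$ multiplied by $e^{-nu}h_p$. This gives an extension $\tilde f_p$ with $\int_\XX|\tilde f_p|^2e^{-nu}dV\leq1$. These $m$ extensions are made independently of one another. Put
$$\eps'=\frac j{n+1},\qquad u'=\frac1{m(n+1)}\sum_p\log|\tilde f_p|^2 .$$
Since $\log|\tilde f_p|^2$ is $(n\theta+\theta_p+j\omega)$-psh, $u'$ is $(\theta+\eps'\omega)$-psh. On $\XX_0$ we have $e^{m(n+1)u'}=|s|^{2n}\prod_p|b_p|^2\geq|s|^{2(n+1)}$. H\"older's inequality, applied to
$$e^{u'}=(e^u)^{\frac n{n+1}}\prod_p\big(|\tilde f_p|^2e^{-nu}\big)^{\frac1{m(n+1)}},$$
gives $\int_\XX e^{u'}dV\leq1$. Hence $(\eps',u')$ is admissible.

For $k=0$ and $j=1$, this construction needs no pair $(\eps,u)$ to start from, so admissible pairs exist. As in proposition \ref{metric}, there is one with smallest $\eps$, and the choice (\ref{dioph}) shows that this $\eps$ is $0$. For the corresponding $u$, the psh weights
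$$(m-1)\Big(u+\frac1m\sum_p\chi_p\Big)+\frac1m\sum_p\varphi_p$$
define a metric $g$ on $G-K_\XX=\frac{m-1}mG+\frac1m\sum_pL_p$, which satisfies $(ii)$. On $\XX_0$, the density of $\|s\|_g^2$ is
$$|s|^2e^{-(m-1)u}\prod_pe^{(\chi_p-\varphi_p)/m}\leq\prod_p\big(|b_p|^2e^{\chi_p-\varphi_p}\big)^{1/m}.$$
Its integral is at most $\prod_pI_p^{1/m}$ by H\"older's inequality, so theorem \ref{OT} extends $s$.
\end{proof}

\section{Comparison with the inductive proofs}

In \cite{P07} and \cite{C07}, one chooses generating families for the $m$ bundles $pF+A$, $0\leq p<m$. Their products with $s^k$ are extended by induction on $km+p$, with a separate case each time $p$ returns to $0$. The estimates for the quotients of consecutive families are then chained into a bound for the $k$-th roots. A limit of psh functions and a last extension end the proof.

We have kept the limit and the last extension. The induction, the case distinction and the chain of estimates are replaced by the extension of the single family $s^k\,b\,a^{j-1}$. Two generating families suffice for theorem \ref{main}, and the data $A$, $a$, $b$, $dV$ depend neither on $m$ nor on $s$. The only added ingredient is the elementary inequality (\ref{dioph}).

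The minimization is not a way of rewriting an iteration, because iterating our step does not prove the theorem. Suppose that $m\geq2$ and $\eps>1/m$. Then $j\geq km\eps>k$, so
$$\eps'\geq\frac{k+1}{km+1}>\frac1m .$$
Thus a sequence of steps starting at $\eps=1$ stays above $1/m$ forever. The argument succeeds because the conditions (\ref{adm}) are closed and keep no record of how $u$ was obtained, so that the step applies to limits as well.

Projectivity is used to produce $a$ and $b$, and the proof says nothing about general K\"ahler families. For these, recent preprints obtain the invariance of plurigenera \cite{LPWZ26} and the analogue of theorem \ref{mixed} \cite{QZZ26}. They use much heavier tools: Monge--Amp\`ere theory, together with the K\"ahler minimal model program in the first case and variations of analytic discs in the second.

\begin{thebibliography}{LPWZ26}

\bibitem[Ber10]{B10} B.~Berndtsson, \emph{An introduction to things $\overline\partial$}, in Analytic and algebraic geometry, IAS/Park City Math. Ser. 17, Amer. Math. Soc., 2010.

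\bibitem[BP12]{BP12} B.~Berndtsson and M.~P\u aun, \emph{Quantitative extensions of pluricanonical forms and closed positive currents}, Nagoya Math. J. \textbf{205} (2012), 25--65.

\bibitem[Cla07]{C07} B.~Claudon, \emph{Invariance for multiples of the twisted canonical bundle}, Ann. Inst. Fourier \textbf{57} (2007), 289--300. Theorem numbers refer to the arXiv version.

\bibitem[Dem12]{D12} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, Surveys of Modern Mathematics 1, International Press and Higher Education Press, 2012.

\bibitem[DHP13]{DHP13} J.-P.~Demailly, C.~D.~Hacon and M.~P\u aun, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013), 203--259.

\bibitem[H\"or90]{H90} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[LPWZ26]{LPWZ26} Y.~Li, M.~P\u aun, Z.~Wang and X.~Zhou, \emph{Psh variation of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826.

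\bibitem[OT87]{OT87} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[P\u au07]{P07} M.~P\u aun, \emph{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[P\u au12]{P12} M.~P\u aun, \emph{Relative critical exponents, non-vanishing and metrics with minimal singularities}, Invent. Math. \textbf{187} (2012), 195--258.

\bibitem[QZZ26]{QZZ26} C.~Qing, X.~Zhou and L.~Zhu, \emph{Extension of twisted pluricanonical sections on smooth K\"ahler families}, arXiv:2612.49095.

\bibitem[Siu98]{S98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Siu02]{S02} Y.-T.~Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

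\bibitem[Var08]{V08} D.~Varolin, \emph{A Takayama-type extension theorem}, Compos. Math. \textbf{144} (2008), 522--540.

\end{thebibliography}

\end{document}
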